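\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dashto}{\dashrightarrow}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title{Sarkisov relations and the ample cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaloghiros' theorem that the relations between Sarkisov links are generated by those of relative Picard rank $3$. The Minimal Model Program with scaling attaches a fibration to each ample class on a smooth uniruled variety. This fibration varies semicontinuously, and has rank at most $3$ outside countably many subspaces of codimension at least $3$. The theorem then follows from the convexity of the ample cone. No polyhedral decomposition of a cone of divisors is needed, and the factorisation theorem of Hacon and McKernan is obtained along the way.
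\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a smooth uniruled complex projective variety. By \cite{BCHM}, the Minimal Model Program (MMP) turns $Z$ into a \emph{Mori fibre space}: a terminal $\Q$-factorial variety $X$ with a contraction $X\to S$ such that $\dim S<\dim X$, $\rho(X/S)=1$ and $-K_X$ is ample over $S$. The outcome depends on choices, and the Sarkisov Program compares different outcomes. Its basic moves are the \emph{Sarkisov links}, which join the two ends of a $2$-ray game (Definition~\ref{dfn:link}).

\begin{thm}[\cite{Co95} in dimension $3$; \cite{HM13}, \cite{SC11}]\label{thm:gen}
Every birational map between Mori fibre spaces factors into Sarkisov links and isomorphisms of Mori fibre spaces.
\end{thm}

A \emph{relation} is a chain of links whose composite is an isomorphism of Mori fibre spaces. Relations arise from fibrations of relative Picard rank $3$. Following Shokurov, call a contraction $Y\to W$ with $\dim W<\dim Y$ \emph{central} if $Y$ is terminal and $\Q$-factorial, $-K_Y$ is nef and big over $W$, and the relative anticanonical morphism contracts no divisor. Its \emph{rank} is $\rho(Y/W)$. Rank $1$ gives Mori fibre spaces, and rank $2$ gives links. We say that $Y/W$ \emph{dominates} $Y'/W'$ if the birational map $Y\dashto Y'$ extracts no divisor and is compatible with a morphism $W'\to W$.

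\begin{thm}[Kaloghiros \cite{Ka13}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The Mori fibre spaces and links dominated by a central fibration of rank $3$ form a single finite cycle, called an \emph{elementary relation}.
\item Up to inserting and deleting pairs $L^{-1}\circ L$, every relation between Sarkisov links is a finite composition of conjugates of elementary relations.
\end{enumerate}
\end{thm}

The formulation by central fibrations goes back to Shokurov; see \cite{SC11} and the account in \cite[\S1.2]{He23}. After \cite{Ka13}, proofs were given by Lamy and Zimmermann for surfaces \cite{LZ20}, by Blanc, Lamy and Zimmermann \cite[Theorem 4.28]{BLZ21}, and by He \cite{He23}, who also treats higher syzygies. The rank $r$ fibrations of \cite{BLZ21} agree with central fibrations up to isomorphism in codimension $1$ \cite[\S3]{He23}.

All of these proofs start from the geography of models, a finite polyhedral decomposition of a suitably chosen region of adjoint divisors. They match its non-big faces with fibrations, study the topology of the union of those faces, and pass to a nerve or a dual complex. The purpose of this paper is to prove Theorem~\ref{thm:main} without that construction. We use the scaling divisor of the MMP as the parameter. The parameter space is then the whole ample cone, which is open and convex. We need no global finiteness, no polyhedrality, and no theory of Mori dream spaces. From birational geometry we use only the standard results recalled in Section~\ref{sec:mmp}. The deepest is termination with scaling, from \cite{BCHM}, a paper on which the earlier proofs in arbitrary dimension also rest. Theorem~\ref{thm:gen} is not assumed.

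For an example, let $Z$ be the del Pezzo surface of degree $7$, with its chain of $(-1)$-curves $E_1,\ell,E_2$. Five walls leave the ray of $-K_Z$ inside $\Amp(Z)$, in the directions
\[E_1,\quad E_1+\ell,\quad \ell,\quad \ell+E_2,\quad E_2 .\]
In the five chambers between consecutive walls, the MMP with scaling ends with $\mathbb F_1/\PP^1$, the two rulings of $\PP^1\times\PP^1$, the other $\mathbb F_1/\PP^1$, and $\PP^2$. Crossing a wall is a link. Going once round the ray is the elementary relation of $Z\to\mathrm{pt}$.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:cone} we attach a central fibration $F(H)$ to each ample class $H$ on $Z$. The classes giving a fixed fibration of rank $r$ form a convex set, open in a rational subspace of codimension $r-1$. Moreover $F(H)$ dominates $F(H')$ for all $H'$ near $H$. In Section~\ref{sec:rel} we draw a relation as a polygon in $\Amp(Z)$ and cone it off from a very general point. The resulting disc only meets fibrations of rank at most $3$, and a monodromy argument concludes.

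Several ingredients are borrowed, although we prove them here. Lemma~\ref{lem:link} is in \cite{SC11,BLZ21}. The cones $\cC(F)$ are those of Hu and Keel \cite{HK00}. Lemma~\ref{lem:real} adapts a construction from \cite{HM13,Ka13}. Proposition~\ref{pro:semi} uses Shokurov's stability argument with lengths of extremal rays, which is also the local step behind the geography theorem \cite{BCHM,SC11}. The small sphere in Proposition~\ref{pro:local} plays the part of the residual complexes of \cite{Ka13,He23}. Finally, general scaling divisors are used to select Mori fibre spaces in \cite{CK16}, and polytopes of scaling classes are subdivided according to their MMPs in \cite[Theorem 1.3]{TF26}; neither result is used here.

\section{Preliminary results}\label{sec:prelim}

Varieties are normal and projective over $\mathbb C$. Divisors and the spaces $N^1$ have real coefficients. A \emph{contraction} is a surjective morphism with connected fibres. Any morphism that contracts all the curves in its fibres factors through it. A \emph{birational contraction} is a birational map $\vphi\colon Z\dashto Y$ whose inverse contracts no divisor. We write $D_Y=\vphi_*D$.

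Suppose that $Z$ and $Y$ are $\Q$-factorial and that $p\colon Z'\to Z$, $q\colon Z'\to Y$ resolve $\vphi$. Put $\vphi^*=p_*q^*$, and let $E_j$ be the prime divisors contracted by $\vphi$. Then
\begin{equation}\label{eq:N1}
N^1(Z)=\vphi^*N^1(Y)\oplus\bigoplus_j\R E_j,\qquad \vphi_*\vphi^*=\mathrm{id}.
\end{equation}

\subsection{The MMP with scaling}\label{sec:mmp}

\begin{thm}\label{thm:mmp}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair of dimension $n$, and let $X\to W$ be a contraction.
\begin{enumerate}
\item Flips of $(X,\Delta)$ exist. If $\Delta$ is big over $W$, or $K_X+\Delta$ is not pseudoeffective over $W$, the $(K_X+\Delta)$-MMP over $W$ with scaling of an ample divisor terminates. It ends with a minimal model over $W$ if $K_X+\Delta$ is pseudoeffective over $W$, and with a Mori fibration otherwise.
\item If $\Delta$ is big and $K_X+\Delta$ is nef, then $K_X+\Delta$ is numerically the pullback of an ample divisor by a contraction.
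\item If $-K_X$ is nef and big over $W$, every Cartier divisor that is nef over $W$ is semiample over $W$.
\item Every $(K_X+\Delta)$-negative extremal ray is spanned by a curve $C$ with $(K_X+\Delta)\cdot C\ge-2n$.
\end{enumerate}
\end{thm}

For (1) see \cite[Corollaries 1.3.3, 1.4.1, 1.4.2]{BCHM}. Parts (2) and (3) are the basepoint-free theorem, \cite[Corollary 3.9.2]{BCHM} and \cite[Theorem 3.24]{KM98}. Part (4) is \cite[Theorem 3.8.1]{BCHM}. We also use the \emph{negativity lemma} \cite[Lemma 3.39]{KM98}: if $p$ is a birational morphism, $-D$ is $p$-nef and $p_*D\ge0$, then $D\ge0$.

\begin{lem}\label{lem:neg}
Let $H$ be an ample class on a smooth variety $Z$. Let $\vphi\colon Z\dashto Y$ be a sequence of $(K_Z+H)$-negative flips and divisorial contractions. Then $H_Y$ is the class of a big klt boundary on $Y$, and
\[K_Z+H\equiv\vphi^*(K_Y+H_Y)+\sum e_jE_j\quad\text{with every }e_j>0 .\]
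\end{lem}

\begin{proof}
Choose $\Delta\equiv H$ with $(Z,\Delta)$ klt. Discrepancies do not decrease along a $(K_Z+\Delta)$-MMP, and that of a divisor increases when it is contracted \cite[Lemma 3.38]{KM98}.
\end{proof}

\subsection{Central fibrations and Sarkisov links}

Fix the function field of a Mori fibre space of dimension $n$. A \emph{model} is a variety whose function field is identified with this field. Any two models are related by a canonical birational map, and we identify them if it is an isomorphism.

\begin{dfn}
A \emph{fibration} $F=Y/W$ is a contraction $Y\to W$ from a $\Q$-factorial model, with $\dim W<n$. We write $Y'/W'\le Y/W$, and say that $Y/W$ \emph{dominates} $Y'/W'$, if $Y\dashto Y'$ is a birational contraction and $Y\to W$ factors as $Y\dashto Y'\to W'\to W$ for a morphism $W'\to W$.

We identify fibrations that dominate each other, that is, those which are isomorphic in codimension $1$ over the same base. The \emph{rank} of $F$ is $r(F)=\rho(Y)-\rho(W)\ge1$.

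A fibration is \emph{central} if it has a representative $Y/W$ such that $Y$ is terminal, $-K_Y$ is nef and big over $W$, and the $K_Y$-trivial curves in the fibres lie in a closed subset of codimension at least $2$.
\end{dfn}

If $F'<F$ then $r(F')<r(F)$, since either $Y\dashto Y'$ contracts a divisor or $W'\to W$ contracts a curve.

For a representative $Y/W$ as in the definition of central, Theorem~\ref{thm:mmp}(3) has two consequences. Classes that are numerically trivial over $W$ come from $W$, so $r(F)=\rho(Y/W)$. Also, there is a crepant birational morphism $Y\to\overline Y$ over $W$, contracting no divisor, with $\overline Y$ terminal and $-K_{\overline Y}$ ample over $W$. As $\overline Y$ is the relative anticanonical model, it depends only on $F$. In rank $1$ we have $Y=\overline Y$, so central fibrations of rank $1$ are exactly the Mori fibre spaces.

\begin{dfn}\label{dfn:link}
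A \emph{Sarkisov link} between distinct Mori fibre spaces $X/S$ and $X'/S'$ is a commutative diagram
\[
\xymatrix@R=1.2pc{
X\ar[d] & Y_0\ar[l]\ar@{-->}[r] & \cdots\ar@{-->}[r] & Y_k\ar[r] & X'\ar[d]\\
S\ar[rr] && W && S'\ar[ll]}
\]
Here each $Y_i/W$ is a fibration with $Y_i$ terminal and $\rho(Y_i/W)=2$. Each dashed arrow is a flip, a flop or an inverse flip over $W$. On the left, either $Y_0=X$, or $Y_0\to X$ is an extremal divisorial contraction and $S=W$; likewise on the right.
\end{dfn}

The choices at the two ends give the four usual types. As in \cite[\S1]{Ka13} and \cite{BLZ21}, a link is thus a $2$-ray game played among terminal varieties.

\begin{lem}\label{lem:link}
The $Y_i/W$ in a link represent one central fibration of rank $2$, which dominates both ends. Every central fibration of rank $2$ arises in this way.
\end{lem}

\begin{proof}
Take a link, and delete any backtracking from the sequence $(Y_i)$. Then the two extremal rays of $Y_i/W$ are the ray $R_i^-$ contracted on the left of $Y_i$ and the ray $R_i^+$ contracted on its right. The canonical class $K$ is negative on $R_0^-$ and $R_k^+$, and its signs on $R_i^+$ and $R_{i+1}^-$ are opposite. Let $i$ be the least index with $K\cdot R_i^+\le0$. Then $K\cdot R_i^-<0$. So over $W$, the class $-K_{Y_i}$ is either ample or the pullback of an ample class by the flopping contraction of $R_i^+$. Hence $Y_i/W$ is central. It dominates both ends by definition.

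Conversely, let $Y/W$ be central of rank $2$. Start a $K$-MMP over $W$ from each of its two rays. If a ray is $K$-trivial, it is small; we then flop it and start from the other ray of the flop, which is $K$-negative. After a flip there is only one negative ray, so each run continues as an MMP with scaling. It therefore ends with a Mori fibre space. A divisorial contraction lowers the rank to $1$, so it can only be the last birational step. The two runs together form a diagram as above.

It remains to see that the ends differ. The relative nef cones of the $Y_i$ are consecutive sectors in the plane $N^1(Y/W)$. They lie in the half-plane of classes nonnegative on $R_0^-$, because curves in $R_0^-$ cover a divisor. So the $Y_i$ are distinct. If the ends were equal, then $Y_0=Y_k$, since $Y_0$ is determined by $X$ and the divisor it extracts, if any. This would give $k=0$ and $R_0^-=R_0^+$, which is false.
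\end{proof}

\section{The ample cone and the Sarkisov Program}\label{sec:cone}

In this section $Z$ is a smooth model and $K=K_Z$. Since $Z$ is uniruled, $K$ is not pseudoeffective. For $H\in\Amp(Z)$, let $\tau(H)>0$ be the least $t$ such that $K+tH$ is pseudoeffective. The class $K+tH$ is big for $t>\tau(H)$ and not pseudoeffective for $t<\tau(H)$. Both conditions are open in $H$, so $\tau$ is continuous.

\subsection{Cones of divisors attached to a fibration}

\begin{dfn}
Let $F$ be a fibration $f\colon Y\to W$. If $\vphi\colon Z\dashto Y$ is a birational contraction, with exceptional divisors $E_j$, set
\begin{align*}
\cC(F)&=\Big\{\vphi^*f^*A+\sum e_jE_j \Bigm| A\text{ ample on }W,\ \text{all }e_j>0\Big\}\subset N^1(Z),\\
\cA(F)&=\Amp(Z)\cap\big(\cC(F)-\R_{>0}K\big),
\end{align*}
and let $\Lambda(F)$ be the linear span of $\cC(F)$ and $K$. (If $W$ is a point, $A=0$.) Otherwise set $\cC(F)=\cA(F)=\emptyset$. We call $\cA(F)$ the \emph{stratum} of $F$.
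\end{dfn}

These sets depend only on the rational map $Z\dashto W$ and on the $E_j$, so not on the representative of $F$. A class in $\cC(F)$ is pseudoeffective. It is not big, as its pushforward to $Y$ is $f^*A$. Hence, for ample $H$,
\begin{equation}\label{eq:tau}
H\in\cA(F)\iff K+\tau(H)H\in\cC(F).
\end{equation}

\begin{lem}\label{lem:cones}
Let $F$ be central with $\cA(F)\ne\emptyset$.
\begin{enumerate}
\item The subspace $\Lambda(F)$ is rational of codimension $r(F)-1$, and $\cA(F)$ is a convex cone, open in $\Lambda(F)$.
\item If $F'\le F$, then $\cA(F')\neq\emptyset$, $\Lambda(F)\subset\Lambda(F')$, and $\cA(F)+\cA(F')\subset\cA(F')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:N1}, the convex cone $\cC(F)$ is open in a rational subspace of codimension $r(F)$. This subspace does not contain $K$, since $K_Y$ is not numerically trivial over $W$. This gives (1).

For (2), every divisor contracted by $Z\dashto Y$ is contracted by $Z\dashto Y'$. An ample class on $W'$ stays ample after adding the pullback of one on $W$. So $\cC(F)+\cC(F')\subset\cC(F')$, which gives both inclusions. It also shows that $H+\eps D\in\cA(F')$ for $H\in\cA(F)$, $D\in\cC(F')$ and small $\eps>0$.
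\end{proof}

\begin{lem}\label{lem:real}
Given finitely many central fibrations, there is a smooth model $Z$ on which all their strata are nonempty.
\end{lem}

\begin{proof}
It suffices to show that for one central $F=Y/W$, every sufficiently high $Z$ works. Resolve $\overline Y$ by blow-ups with centres over its singular locus, and let $Z$ be any smooth model with a morphism to this resolution. Each blow-up has a relatively ample exceptional divisor. So does any birational morphism to a smooth variety \cite[Lemma 2.62]{KM98}. Hence $p\colon Z\to\overline Y$ has a $p$-ample exceptional divisor $D$.

Let $g\colon\overline Y\to W$ be the structure map, and choose $A$ ample on $W$ with $g^*A-K_{\overline Y}$ ample. For small $\eps>0$ the class $H=p^*(g^*A-K_{\overline Y})+\eps D$ is ample, and
\[K+H=p^*g^*A+(K-p^*K_{\overline Y})+\eps D .\]
This lies in $\cC(F)$, because $\overline Y$ is terminal and has the same divisors as $Y$.
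\end{proof}

\begin{lem}\label{lem:unique}
If $F_1,F_2$ are fibrations and $\cC(F_1)\cap\cC(F_2)\neq\emptyset$, then $F_1=F_2$.
\end{lem}

\begin{proof}
Write a common class as $\vphi_i^*f_i^*A_i+D_i$ for $i=1,2$, where $D_i\ge0$ is the exceptional part. Let $p\colon Z'\to Z$ and $q_i\colon Z'\to Y_i$ be a common resolution, and put
\[N_i=q_i^*f_i^*A_i,\qquad G_i=p^*(p_*N_i+D_i)-N_i .\]
Then $N_1+G_1\equiv N_2+G_2$. The divisor $N_i$ is nef and $p_*G_i=D_i$. So $G_i$ is $q_i$-exceptional, and effective by the negativity lemma.

Now $G_1-G_2\equiv N_2-N_1$ is $q_1$-nef and $q_{1*}(G_2-G_1)\ge0$, so $G_2\ge G_1$. By symmetry $G_1=G_2$. Thus $D_1=D_2$, so $Y_1$ and $Y_2$ have the same divisors. Also $N_1\equiv N_2$, so the contractions $Z'\to W_i$ contract the same curves and coincide.
\end{proof}

\subsection{The fibration of an ample class}

\begin{pro}\label{pro:exist}
Every $H\in\Amp(Z)$ lies in the stratum of exactly one central fibration, denoted by $F(H)$.
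\end{pro}

\begin{proof}
Uniqueness follows from \eqref{eq:tau} and Lemma~\ref{lem:unique}. For existence, run the $K$-MMP with scaling of $H$,
\[Z=Z_0\dashto Z_1\dashto\cdots\dashto Z_l\to S .\]
Let $t_0\ge\dots\ge t_l>0$ be the nef thresholds, and rescale $H$ so that $t_l=1$. Let $Y=Z_i$ be the \emph{first} model with $t_i=1$. The earlier thresholds exceed $1$, so all steps of $\vphi\colon Z\dashto Y$ are $(K+H)$-negative.

The class $K_Y+H_Y$ is nef. It is not big, since its pushforward to $Z_l$ is trivial over $S$. By Lemma~\ref{lem:neg} and Theorem~\ref{thm:mmp}(2), there is a fibration $f\colon Y\to W$ with
\begin{equation}\label{eq:A}
K_Y+H_Y\equiv f^*A,\quad A\text{ ample},\qquad\text{and}\qquad K+H\in\cC(Y/W).
\end{equation}

We check that $Y/W$ is central. The variety $Y$ occurs in a $K$-MMP, so it is terminal. Over $W$ we have $-K_Y\equiv H_Y$, which is big. The class $K_Y+sH_Y$ is nef for some $s>1$: take $s=t_{i-1}$, or any $s>1$ if $i=0$. Over $W$ this class is $(s-1)H_Y$, so $-K_Y$ is nef over $W$.

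Finally, $\vphi^{-1}$ is an open immersion on an open set $Y^\circ\subset Y$ whose complement has codimension at least $2$. Let $C$ be a curve meeting $Y^\circ$. Every very ample system on $Z$ has a member whose transform meets $C$ without containing it. Since $H$ is a positive combination of very ample classes, $H_Y\cdot C>0$. So the $K_Y$-trivial curves in the fibres of $f$ avoid $Y^\circ$.
\end{proof}

\begin{pro}\label{pro:semi}
We have $F(H')\le F(H)$ for all $H'$ sufficiently close to $H$.
\end{pro}

\begin{proof}
Strata are cones and $\tau$ is continuous, so we may assume $\tau(H)=\tau(H')=1$. Keep $\vphi$, $f$ and $A$ from \eqref{eq:A}. Since $A$ is a positive combination of ample Cartier classes, there is $m>0$ with $mA\cdot C\ge2n$ for every curve $C\subset W$. Define a class $B$ by
\begin{equation}\label{eq:B}
(m+2)(K+H')=(K+B)+(m+1)(K+H).
\end{equation}
Then $B\to H$ as $H'\to H$. So for $H'$ close to $H$, the class $B$ is ample, and the finitely many steps of $\vphi$ are negative for both $K+B$ and $K+H'$.

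Over $W$ we have $K_Y+B_Y\equiv(m+2)(K_Y+H'_Y)$, which is pseudoeffective. By Lemma~\ref{lem:neg} and Theorem~\ref{thm:mmp}(1), a $(K_Y+B_Y)$-MMP over $W$ ends with some $f'\colon Y'\to W$ on which $K_{Y'}+B_{Y'}$ is nef over $W$. All steps of $Z\dashto Y\dashto Y'$ are $(K+H')$-negative.

We claim that $N=K_{Y'}+B_{Y'}+mf'^*A$ is nef. An $N$-negative extremal ray would be $(K_{Y'}+B_{Y'})$-negative. By Theorem~\ref{thm:mmp}(4), it would be spanned by a curve $C$ with $0>(K_{Y'}+B_{Y'})\cdot C\ge-2n$. This curve is not contracted by $f'$, so $mf'^*A\cdot C\ge2n$ and $N\cdot C\ge0$, a contradiction.

By \eqref{eq:B},
\[(m+2)(K_{Y'}+H'_{Y'})\equiv N+f'^*A .\]
This class is nef, and it is not big since $\tau(H')=1$. By Lemma~\ref{lem:neg} and Theorem~\ref{thm:mmp}(2), it defines a fibration $Y'/W'$ with $K+H'\in\cC(Y'/W')$. By Lemma~\ref{lem:unique}, $Y'/W'=F(H')$. A curve contracted by $Y'\to W'$ is trivial on both nef summands, in particular on $f'^*A$. So $f'$ factors through $W'$, and $Y'/W'\le Y/W$.
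\end{proof}

\section{Relations in the Sarkisov Program}\label{sec:rel}

From now on all fibrations are central.

\subsection{Fibrations of rank $2$ and $3$}

Let $\Gamma$ be the graph whose vertices are the Mori fibre spaces and whose edges are the fibrations of rank $2$. An edge is incident to the vertices it dominates. By Lemma~\ref{lem:link} and part (1) below, this is indeed a graph, and its oriented edges are the Sarkisov links. Let $\Gamma(F)$ be the subgraph of vertices and edges dominated by $F$.

\begin{pro}\label{pro:local}
\leavevmode
\begin{enumerate}
\item A fibration of rank $2$ dominates exactly two Mori fibre spaces.
\item If $F$ has rank $3$, then $\Gamma(F)$ is a finite cycle.
\end{enumerate}
\end{pro}

\begin{proof}
Let $F$ have rank $r\ge2$. Choose $Z$ and $H\in\cA(F)$ by Lemma~\ref{lem:real}. Let $T$ be a complement of $\Lambda(F)$ in $N^1(Z)$, so $\dim T=r-1$. Let $\Sigma$ be a small sphere with centre $H$ in $H+T$. By Proposition~\ref{pro:semi}, $\Sigma$ is partitioned by the strata $\cA(F')$ with $F'<F$. By Lemma~\ref{lem:cones}(2), each radius $(H,H']$ lies in the stratum of its endpoint $H'\in\Sigma$.

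Every $F'<F$ occurs on $\Sigma$. Indeed, write a point of $\cA(F')$ as $\lambda+v$, with $\lambda\in\Lambda(F)$ and $v\in T$. For small $\eps>0$,
\[H+\eps v=(H-\eps\lambda)+\eps(\lambda+v)\in\cA(F)+\cA(F')\subset\cA(F').\]
So $\cA(F')$ meets the ball bounded by $\Sigma$ in a nonempty convex union of radii that omits the centre. Moreover $\cA(F')\cap(H+T)$ is open in an affine subspace through $H$ of dimension $r-r(F')$.

If $r=2$, then $\Sigma$ consists of two points. They lie in different strata, since their midpoint is $H$. This proves (1).

If $r=3$, then $\Sigma$ is a circle. Each vertex of $\Gamma(F)$ occupies an open arc, at most a half-circle, and each edge occupies a single point. These points form a closed set. It is discrete by Proposition~\ref{pro:semi}, hence finite, and the arcs are the components of its complement. By Proposition~\ref{pro:semi} again, the two arcs adjacent to the point of an edge belong to the two vertices of that edge. So $\Gamma(F)$ is a cycle.
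\end{proof}

This proves Theorem~\ref{thm:main}(1).

\begin{dfn}
An \emph{elementary relation} is a path that goes once round $\Gamma(F)$, for some $F$ of rank $3$, from any vertex and in either direction. Two paths in $\Gamma$ are \emph{equivalent} if they differ by finitely many insertions and deletions of elementary relations and of pairs $L^{-1}\circ L$.
\end{dfn}

\subsection{General case}

\begin{thm}\label{thm:graph}
The graph $\Gamma$ is connected, and every closed path in it is equivalent to a constant path.
\end{thm}

\begin{proof}
Let $Z$ be a smooth model, to be specified in Step 3. The sets
\[U_F=\{H\in\Amp(Z)\mid F(H)\le F\}\]
are open by Proposition~\ref{pro:semi}. Let $U$ be the union of those with $r(F)\le3$. It is the set of all $H$ with $r(F(H))\le3$.

\emph{Step 1. Given finitely many segments $[a,b]\subset U$, there is a point $o$ such that all the triangles $[o,a,b]$ lie in $U$.}

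By Lemma~\ref{lem:cones}(1), $\Amp(Z)\smallsetminus U$ is covered by the rational subspaces $\Lambda$ of codimension at least $3$. The subspaces $\Lambda+\R a+\R b$ are proper, and there are countably many of them. Choose an ample class $o$ outside them all. Then each triangle lies in $\Amp(Z)$, and it can meet $\Lambda$ only along $[a,b]$.

\emph{Step 2. A covering space of $U$.}

Fix a vertex $M_0$. If $r(F)\le3$, then $\Gamma(F)$ is a vertex, an edge or the cycle of an elementary relation. So any two of its vertices are joined by a path in $\Gamma(F)$, unique up to equivalence.

Let $P(F)$ be the set of paths in $\Gamma$ from $M_0$ to a vertex of $\Gamma(F)$, taken up to equivalence and up to appending paths in $\Gamma(F)$. For $F'\le F$ there is a natural map $P(F')\to P(F)$, and these maps are compatible with composition. They are bijections. When $F'$ is a vertex, the inverse appends a path to $F'$ in $\Gamma(F)$. The general case follows by choosing a vertex of $\Gamma(F')$.

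Put $\widetilde U=\coprod_{H\in U}P(F(H))$. The bijections identify the part of $\widetilde U$ over $U_F$ with $U_F\times P(F)$. For $H\in U_F\cap U_{F'}$, the transition map is
\[P(F)\longleftarrow P(F(H))\longrightarrow P(F').\]
By compatibility, it is constant on the neighbourhood $U_{F(H)}$ of $H$. These charts therefore make $\widetilde U\to U$ a covering space.

\emph{Step 3. Conclusion.}

Let $\gamma$ be a closed path with vertices $M_0,M_1,\dots,M_k=M_0$ and edges $F_1,\dots,F_k$. By Lemma~\ref{lem:real}, choose $Z$ and classes $H_i\in\cA(M_i)$, $H_i'\in\cA(F_i)$, with $H_k=H_0$. By Lemma~\ref{lem:cones}(2), the broken line $[H_{i-1},H_i']\cup[H_i',H_i]$ lies in $U_{F_i}$. Lifting it to $\widetilde U$ gives the bijection
\[P(M_{i-1})\longrightarrow P(F_i)\longleftarrow P(M_i),\]
which appends the edge $F_i$. So the monodromy of the polygon formed by these broken lines sends the constant path to $\gamma$ in $P(M_0)$. By Step 1 the polygon is null-homotopic in $U$, and its monodromy is trivial. Hence $\gamma$ is equivalent to the constant path.

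For connectedness, take two vertices, and choose $Z$ with a class in the stratum of each. By Step 1 with $a=b$, these classes are joined by a path in $U$. The component of $\Gamma$ containing the connected graph $\Gamma(F(H))$ is a locally constant function of $H\in U$, by Proposition~\ref{pro:semi}. So the two vertices lie in the same component.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gen} and~\ref{thm:main}(2)]
A birational map between Mori fibre spaces identifies their function fields, and so makes them two vertices of $\Gamma$. A path between these vertices is a factorisation of the map into links.

In the same way, a chain of links gives a path in $\Gamma$. This path is closed exactly when the composite is an isomorphism of Mori fibre spaces. By Theorem~\ref{thm:graph}, it is then equivalent to a constant path. Up to pairs $L^{-1}\circ L$, inserting or deleting an elementary relation multiplies a closed path by a conjugate of an elementary relation. The result follows.
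\end{proof}

\begin{rem}
We compare with the definitions in \cite{Ka13}. Every vertex $X/S$ of the cycle of $F=Y/W$ comes with morphisms $X\to S\to W$ that commute with the links, and $\rho(X/W)\le3$. So the cycle is elementary in the sense of \cite[\S1]{Ka13}.

In \cite[\S4]{Ka13} it is also asked that no proper subchain be a relation and that no two consecutive links compose to a link. The first condition holds because $\Gamma(F)$ is a cycle. The second holds unless the cycle is a triangle, such as that of $(\PP^1)^3$, which is counted among the elementary relations in the examples of \cite{Ka13}.

Indeed, let an edge $F'$ of $\Gamma$ join two vertices $M,M'$ of $\Gamma(F)$. On a suitable $Z$, take $H\in\cA(F)$ and $H'\in\cA(F')\smallsetminus\Lambda(F)$. By Lemma~\ref{lem:cones}(2), $H+\eps H'$ lies in the closures of both $\cA(M)$ and $\cA(M')$. For small $\eps>0$, Proposition~\ref{pro:semi} gives $M,M'\le F(H+\eps H')<F$. So $M$ and $M'$ are already adjacent in $\Gamma(F)$.
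\end{rem}

\end{document}
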